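\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Confluent Drawings: \\ Recognition is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A confluent drawing represents the edges of a graph by smooth paths in a
crossing-free system of tracks. Dickerson, Eppstein, Goodrich, and Meng
introduced these drawings in 2002 and gave heuristics for finding them, but
the complexity of deciding whether a graph has one has remained open. We prove
that this problem is NP-complete, for both undirected and directed graphs.
Hardness holds for bipartite graphs of bounded clique-width, whether or not a
smooth path is allowed to intersect itself. Membership in NP was also open
under the original definition, which forbids self-intersections. We obtain it
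by using perfect matchings to show that every confluent graph with $m$ edges
has a drawing with at most $40m^3$ junctions.
\end{abstract}

\section{Introduction}

The graphs that one wants to display, such as the call graph of a program, are
seldom planar, and their edge crossings make them hard to read. Confluent
drawing removes crossings by letting edges merge and split like railway
tracks. Two vertices are adjacent when a train can run from one to the other
without reversing. Even very dense graphs can be drawn in this way, but not
every graph can. Anyone who wants to produce such drawings automatically
therefore faces a basic question: how hard is it to tell whether a given graph
has one?

\subsection{Related Prior Work}

Confluent drawings are due to Dickerson, Eppstein, Goodrich, and
Meng~\cite{degm}. They proved that interval graphs, cographs, and the
complements of trees and cycles are confluent, and that the Petersen graph and
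some other graphs are not. For recognition they gave a heuristic that replaces
cliques and bicliques by ``traffic circles.'' It takes linear time on graphs
of bounded arboricity, but it is not guaranteed to find a drawing when one
exists. They remarked that an efficient exact test seemed difficult to find.

Later complexity results concern variants of the definition. Hui, Pelsmajer,
Schaefer, and \v{S}tefankovi\v{c}~\cite{hpss} introduced \emph{strongly
confluent} graphs, for which smooth curves may intersect themselves. They
proved that recognizing these graphs is in NP, and left the complexity of
recognizing confluent graphs open. Graphs whose tracks can be arranged as a
tree are recognizable in polynomial time~\cite{egm,hpss}.

The result closest to ours is that of Eppstein, Holten, L\"offler,
N\"ollenburg, Speckmann, and Verbeek~\cite{strict}. They proved
NP-completeness for \emph{strict} confluent drawings, in which each edge is
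represented by exactly one smooth path. Their reduction rests on the fact that
an edge cannot be drawn twice, so it does not apply to unrestricted drawings.
Further work on strict drawings can be found in~\cite{widths,fgkn}.

To our knowledge, no hardness result was known for confluent or strongly
confluent graphs. For undirected confluent graphs as originally defined, we
also know of no earlier computable bound on the size of a smallest drawing,
which an exhaustive search needs in order to stop.

\subsection{Our Results}

We prove that recognizing confluent graphs is NP-complete, and that the same
is true for strongly confluent graphs and for directed confluent graphs
(Theorem~\ref{thm:main}). Thus, unless $\mathrm{P}=\mathrm{NP}$, no
polynomial-time algorithm finds a confluent drawing whenever there is one.

The proof has a positive half and a negative half. First, we show that every
confluent graph with $m$ edges can be drawn with at most $40m^3$ junctions.
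The difficulty here is that splicing two smooth paths may create a
self-intersection, so the natural way of simplifying a drawing can destroy an
edge. We avoid splicing by translating drawings into perfect matchings.
Second, we show that recognition is NP-hard for bipartite graphs obtained by
adding two disjoint bicliques to a graph of maximum degree two. These graphs
have bounded clique-width, as do the cographs and the complements of trees and
cycles, which are always confluent.

Section~\ref{sec:def} contains the definitions. We bound the size of drawings
in Section~\ref{sec:small}, and we construct the hard instances in
Section~\ref{sec:hard}.

\section{Confluent Drawings}
\label{sec:def}

We use the standard description of a confluent drawing by arcs and
junctions~\cite{strict,hpss}, in combinatorial form. A \emph{track network} is
a finite plane multigraph whose nodes are of two kinds, \emph{vertices} and
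\emph{junctions}. Its edges are called \emph{arcs}. The arc ends at each
junction are divided into two \emph{sides}, each consecutive in the cyclic
order. Geometrically, the arcs at a junction have a common tangent line, and
the sides are its two directions. We allow a side to be empty, although such a
junction is useless and can be erased.

A walk is \emph{smooth} if all its interior nodes are junctions and, at each
of them, it arrives on one side and leaves on the other. A \emph{smooth path}
is a smooth walk that repeats no node. Let $G$ be a simple graph or digraph,
and consider a track network with vertex set $V(G)$.
\begin{itemize}
\item The network is a \emph{confluent drawing} of an undirected $G$ if two
distinct vertices are adjacent exactly when a smooth path joins them. This is
the notion of~\cite{degm}, where curves may not intersect themselves.
\item It is a \emph{strongly confluent drawing}~\cite{hpss} if the same holds
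with smooth walks in place of smooth paths.
\item It is a \emph{directed confluent drawing} of a digraph $G$ if its arcs
are oriented, each junction has its incoming arcs on one side and its outgoing
arcs on the other, and for $u\ne v$ there is a directed smooth path from $u$
to $v$ exactly when $(u,v)$ is an edge.
\end{itemize}
A graph is called confluent, strongly confluent, or directed confluent if it
has the corresponding drawing.

In a directed drawing, a smooth walk traverses all of its arcs forwards or all
of them backwards, and so it can be shortened to a smooth path. Forgetting the
orientations therefore gives a drawing of the underlying undirected graph that
is both confluent and strongly confluent.

\section{Small Drawings}
\label{sec:small}

In this section we show that polynomially many junctions always suffice. We
restate the problem in terms of matchings, bound the way in which three
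matchings can interact, and then sum over all triples.

\subsection{Tracks and matchings}

Let $H$ be a multigraph with a set $T$ of \emph{terminals}, and call its other
nodes \emph{inner}. For $S\subseteq T$, an \emph{$S$-matching} is a matching
that covers exactly the inner nodes and the terminals in $S$. Such matchings
also underlie the matching-mimicking networks of Eppstein and
Vazirani~\cite{ev}.

A \emph{model} of an undirected graph $G$ is a planar multigraph $H$ with
terminal set $V(G)$ such that
\begin{itemize}
\item $H$ has an $\emptyset$-matching, and
\item for distinct $u,v\in V(G)$, $H$ has a $\{u,v\}$-matching if and only if
$uv\in E(G)$.
\end{itemize}
The next lemma is the usual correspondence between matchings and alternating
paths.

\begin{lem}
\label{lem:model}
A graph has a confluent drawing with $J$ junctions if and only if it has a
model with $2J$ inner nodes.
\end{lem}

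\begin{proof}
Given a track network, split each junction into two adjacent inner nodes, one
for each side. The result $H$ is planar because the sides are consecutive, and
the new edges form an $\emptyset$-matching $M_0$. Conversely, every plane
multigraph with an $\emptyset$-matching $M_0$ arises in this way, from the
network obtained by contracting $M_0$.

Smooth paths from $u$ to $v$ correspond to $M_0$-alternating paths from $u$ to
$v$ in $H$. If $P$ is such a path, then $M_0\mathbin{\triangle}P$ is a
$\{u,v\}$-matching. If $M$ is a $\{u,v\}$-matching, then $u$ and $v$ are the
only nodes of degree one in $M_0\mathbin{\triangle}M$, so they are the ends of
such a path.
\end{proof}

\subsection{Rigid graphs}

Let $R$ be a loopless multigraph whose edges are properly colored with the
colors $1,2,3$. A node \emph{misses} color $i$ if it has no edge of that
color. We write $d_i(R)$ for the number of nodes that miss color $i$, and put
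$d(R)=d_1(R)+d_2(R)+d_3(R)$. An even cycle, possibly of length two, is
\emph{$i$-alternating} if every second edge has color $i$. We call $R$
\emph{rigid} if it has no $i$-alternating cycle for any $i$. In other
terminology, each color class is a uniquely restricted matching~\cite{brs}.
Subgraphs of rigid graphs are rigid.

Our aim is to show that a rigid graph with $d(R)\le6$ has bounded size. We
start with three facts about a rigid graph $R$.
\begin{itemize}
\item[(R1)] Each $d_i(R)$ has the same parity as the number of nodes.
\item[(R2)] For $i\ne j$, the edges of colors $i$ and $j$ contain no cycle.
They therefore partition the nodes into $(d_i(R)+d_j(R))/2$ paths, possibly of
length zero, which we call the \emph{$ij$-paths}. In particular,
$d_i(R)+d_j(R)\ge2$ if $R$ is nonempty.
\item[(R3)] If $R$ is nonempty and $d_1(R)=0$, then its nodes can be divided
into two sets $V_1,V_2$ that are joined by exactly one edge, of color $1$.
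Hence $d_1(R[V_1])=d_1(R[V_2])=1$, and for $i=2,3$ the numbers $d_i(R[V_1])$
and $d_i(R[V_2])$ are odd and add up to $d_i(R)$.
\end{itemize}
In (R3) the edges of color $1$ form the only perfect matching of $R$. The
division comes from Kotzig's theorem~\cite{kotzig,lp}: a nonempty graph with a
unique perfect matching has a bridge that belongs to that matching. The rest
of (R3) follows from (R1).

The bipartite case is essentially known. The following lemma is a matching
version of the bounds of Langberg, Sprintson, and Bruck~\cite{lsb} and
Han~\cite{han} on how often two systems of paths in an acyclic network must
merge.

\begin{lem}
\label{lem:bip}
A rigid bipartite graph has at most $(d_1+d_2)(d_1+d_3)(d_2+d_3)/8$ nodes.
\end{lem}

\begin{proof}
Form a digraph $D_i$ by directing the edges of color $i$ from the first side
of the bipartition to the second, and all other edges the opposite way. A
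directed cycle would be $i$-alternating, so $D_i$ is acyclic. Each $ij$-path
is a directed path in both $D_i$ and $D_j$, with opposite directions.

Suppose that distinct nodes $u,v$ lie on the same $12$-path, the same
$13$-path, and the same $23$-path. In each $D_i$ exactly one of $u,v$ can
reach the other, and for $i\ne j$ it is a different one in $D_i$ and in $D_j$.
This is impossible for three digraphs. So a node is determined by its three
paths, and (R2) gives the bound.
\end{proof}

We will reduce the general case to this one. Call a set $K$ of nodes a
\emph{knot} if $d_i(R[K])=1$ for each $i$. For example, a single node is a
knot. At most one edge of each color leaves a knot, so we can \emph{contract}
it, by deleting its internal edges and identifying its nodes, and the coloring
stays proper.

\begin{lem}
\label{lem:knot}
In a rigid graph, contracting a knot preserves rigidity, and every knot has at
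most three nodes.
\end{lem}

\begin{proof}
Suppose that contracting $K$ creates an $i$-alternating cycle. The cycle
enters the new node by an edge of color $i$ and leaves by an edge of another
color $j$. By (R2), $R[K]$ has a single $ij$-path, which runs from the node
missing $i$ to the node missing $j$. Inserting this path gives an
$i$-alternating cycle of $R$, a contradiction.

Now let $K$ be a knot with at least three nodes. Let $x$ be the node that
misses color $1$ in $R[K]$, and let $R'=R[K]-x$. Then $d_1(R')=0$. For
$i=2,3$, the number $d_i(R')$ is $2$ if $x$ has an edge of color $i$ in
$R[K]$, and is $0$ otherwise. By (R2) both numbers are $2$. So (R3) divides
$R'$ into two knots $K_1,K_2$ joined by one edge. The two neighbors of $x$ in
$K$ cannot lie in the same $K_s$, since $R[K_s\cup\{x\}]$ would then have
$d_2=d_3=0$. Thus every knot with at least three nodes consists of three
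smaller knots, each two of which are joined by exactly one edge. These three
edges have different colors.

If $|K|>3$, then one of $K_1,K_2$, say $K_1$, has at least three nodes by
(R1). Contract its three smaller knots to a triangle, and contract $K_2$ to a
node $z$. The resulting graph is rigid. It has edges $xz$, $xt$, and $zt'$ of
three different colors, where $t$ and $t'$ are on the triangle. Degrees are at
most three, so $t\ne t'$. The edge $tt'$ differs in color from $xt$ and from
$zt'$, so it has the color of $xz$. But then $x,t,t',z$ is an alternating
cycle, a contradiction.
\end{proof}

\begin{lem}
\label{lem:peel}
Let $R$ be rigid, with $d_1(R)=0$. By deleting at most $d(R)^3/2$ nodes we can
obtain a graph $R^*$ with $d_1(R^*)=0$ and $d(R^*)\le d(R)$ that is either
empty or has a division as in \textup{(R3)} in which both parts satisfy
$d_2+d_3\ge4$.
\end{lem}

\begin{proof}
Put $R_0=R$. As long as $R_{s-1}$ is nonempty, apply (R3) to it. If neither
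part is a knot, then both satisfy $d_2+d_3\ge4$, and we stop. Otherwise one
part is a knot $K_s$, and the only edge of $R_{s-1}$ that leaves it has color
$1$ and ends at some node $w_s$. Delete $K_s$ and $w_s$ to obtain $R_s$.

Each step preserves $d_1=0$. For $i=2,3$, deleting $K_s$ lowers $d_i$ by one,
and deleting $w_s$ raises it by at most one, so $d$ does not increase. Let
$R^*=R_r$ be the last graph. It remains to bound $r$.

Starting from $R$, contract each $K_s$ to a node $v_s$, delete the nodes of
$R^*$, and delete all edges among $w_1,\dots,w_r$. The result $Q$ is rigid by
Lemma~\ref{lem:knot}. No edge joins $K_t$ to $K_s$ for $t<s$, since it would
be a second edge of $R_{t-1}$ leaving $K_t$. Hence $Q$ is bipartite, with
sides $\{v_1,\dots,v_r\}$ and $\{w_1,\dots,w_r\}$, and $d_1(Q)=0$.

Let $i\in\{2,3\}$. An edge of $R$ of color $i$ that leaves $K_s$ must end
outside $R_{s-1}$, and therefore at some $w_t$ with $t<s$. Such an edge is
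present in $Q$. So $v_s$ misses color $i$ in $Q$ only if a node of $K_s$
misses it in $R$, which happens for at most $d_i(R)$ values of $s$. The two
sides of $Q$ have equal size, so color $i$ is missed equally often on both.
Thus $d_i(Q)\le2d_i(R)$, and Lemma~\ref{lem:bip} gives
\[
2r\le d_2(R)\,d_3(R)\,\bigl(d_2(R)+d_3(R)\bigr)\le d(R)^3/4 .
\]
By Lemma~\ref{lem:knot}, we deleted at most $4r\le d(R)^3/2$ nodes.
\end{proof}

\begin{lem}
\label{lem:rigid}
A rigid graph $R$ with $d(R)\le6$ has at most $476$ nodes.
\end{lem}

\begin{proof}
We bound three classes of rigid graphs in turn.

\textbf{Case 1:} $d_1=0$ and $d\le6$. A nonempty $R^*$ in Lemma~\ref{lem:peel}
would have $d\ge8$. So $R^*$ is empty, and there are at most $6^3/2=108$
nodes.

\textbf{Case 2:} $d_1=0$ and $d\le8$. Lemma~\ref{lem:peel} deletes at most
$8^3/2=256$ nodes. If $R^*$ is nonempty, both of its parts have $d_2+d_3=4$.
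Deleting the two ends of the edge between them leaves two graphs covered by
Case~1. So there are at most $256+2+2\cdot108=474$ nodes.

\textbf{Case 3:} $d\le6$. Rename the colors so that $d_1\le2$, and delete the
nodes that miss color $1$. Each deletion lowers $d_1$ by one and raises each
of $d_2,d_3$ by at most one. The remaining graph is covered by Case~2, so
there are at most $476$ nodes.
\end{proof}

\subsection{Counting junctions}

An edge is \emph{forced} for a set $S$ of terminals if it belongs to every
$S$-matching.

\begin{lem}
\label{lem:triple}
Let $S_1,S_2,S_3$ be sets of at most two terminals each, and suppose that $H$
has an $S_i$-matching for each $i$. Then at most $476$ inner nodes are
incident to three distinct edges $e_1,e_2,e_3$ such that each $e_i$ is forced
for $S_i$.
\end{lem}

\begin{proof}
Delete edges from $H$ for as long as all three kinds of matching continue to
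exist. Forced edges are never deleted, and at the end every edge is forced for
some $S_i$. In this smaller graph choose an $S_i$-matching $M_i$ for each $i$.
These three matchings contain all the edges. Let $U$ be the set of inner nodes
of degree three. It suffices to bound $|U|$.

Each inner node is covered once by each matching. So every edge at a node of
$U$ belongs to just one $M_i$, and it must be forced for that $S_i$.

Start at $v\in U$ along its edge in $M_i$, and continue through inner nodes of
degree two for as long as possible. We call the resulting walk a \emph{thread}
of color $i$. Its edges belong alternately to $M_i$ alone and to exactly the
other two matchings. The thread cannot end at an inner node of degree one,
whose edge is in all three matchings. So it ends at a terminal or in $U$. In
the latter case its last edge is in only one matching, which must be $M_i$,
and its end is therefore not $v$.

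Define a graph $R$ on $U$, with an edge of color $i$ for each thread of color
$i$ that has both ends in $U$. This coloring is proper. A node misses a color
only if its thread of that color ends at a terminal. The degrees of the
terminals add up to at most $|S_1|+|S_2|+|S_3|$, so $d(R)\le6$.

A thread between two nodes of $U$ is an $M_i$-alternating path for every $i$.
Its first and last edges are in $M_i$ if its color is $i$, and outside $M_i$
otherwise. An $i$-alternating cycle of $R$ would therefore expand to an
$M_i$-alternating cycle through a node of $U$. Exchanging edges along this
cycle would give an $S_i$-matching that omits an edge forced for $S_i$. Hence
$R$ is rigid, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\begin{theorem}
\label{thm:size}
Every confluent graph with $m$ edges has a confluent drawing with at most
$40m^3$ junctions. The same bound holds for directed confluent drawings.
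\end{theorem}

\begin{proof}
Let $G$ be an undirected confluent graph. By Lemma~\ref{lem:model} it has a
model; choose one, $H$, with the smallest total number of nodes and edges. Let
$\mathcal F$ consist of the empty set and the $m$ edges of $G$, regarded as
sets of terminals.

Deleting an edge creates no new matchings, so by minimality every edge of $H$
is forced for some member of $\mathcal F$. Label the edge by one such member.
Then $H$ is simple, and edges with a common end have different labels. The
label of an edge at a terminal $v$ contains $v$, so the degrees of the
terminals add up to at most $2m$.

Consider an inner node $x$. It is not isolated, because $H$ has an
$\emptyset$-matching.

\textbf{Case 1:} $x$ has degree one. Its neighbor $y$ is inner, and $xy$ is in
every $S$-matching for every $S$. Deleting $x$ and $y$ gives a smaller model,
so this case does not occur.

\textbf{Case 2:} $x$ has degree two. Suppose that both of its neighbors $y,z$
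are inner, and contract $xy$ and $xz$ to a single inner node. This preserves
planarity. An $S$-matching of $H$ uses one of $xy,xz$ and exactly one edge
leaving $\{x,y,z\}$, so it gives an $S$-matching of the contracted graph.
Conversely, an $S$-matching of the contracted graph extends to $H$ by adding
$xy$ or $xz$. We would again have a smaller model. So $x$ is adjacent to a
terminal, and there are at most $2m$ such nodes.

\textbf{Case 3:} $x$ has degree at least three. Then its edges carry three
different labels. By Lemma~\ref{lem:triple} there are at most
$476\binom{m+1}{3}$ such nodes.

Lemma~\ref{lem:model} now gives a drawing with at most
$m+238\binom{m+1}{3}\le40m^3$ junctions.

For a digraph we use two terminals $v^+,v^-$ for each vertex $v$. A model is
now a bipartite multigraph, with all $v^+$ in the first class and all $v^-$ in
the second, that becomes planar when each $v^+$ is identified with $v^-$. It
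must have an $\emptyset$-matching, and for $u\ne v$ it must have a
$\{u^+,v^-\}$-matching exactly when $(u,v)$ is an edge. The proof of
Lemma~\ref{lem:model} carries over: the outgoing sides of junctions go in the
first class, the incoming sides go in the second, and arcs are directed from
the first class to the second. The deletions and contractions above preserve
both the bipartition and the planarity condition. So the same count applies,
with $\mathcal F$ consisting of the empty set and the sets $\{u^+,v^-\}$ for
the edges $(u,v)$.
\end{proof}

\section{Some Hard Graphs}
\label{sec:hard}

We reduce from the following packing problem. Given positive integers
$s_1,\dots,s_t,k,L$ in unary, with $s_1+\dots+s_t=kL$, can the numbers
$s_1,\dots,s_t$ be divided into $k$ groups, each of sum $L$? This is
NP-complete, since it includes the strongly NP-complete problem
\textsc{3-Partition}~\cite{gj}. We may assume that $k\ge2$ and, after
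doubling, that $L$ and all of $s_1,\dots,s_t$ are even.

Our graph contains a long cycle with $kL$ special edges, each of which can be
crossed only once. Each number becomes a path that must cross the cycle that
many times. Grigoriev and Bodlaender~\cite{gb} similarly encoded
\textsc{3-Partition} by crossings in their hardness proof for $1$-planarity,
and frames of subdivided edges were used for strict drawings in~\cite{strict}.
In our setting, a junction that simulates a crossing also creates two further
adjacencies. We put all adjacencies that could arise in this way into two
bicliques, which can be drawn separately whichever crossings are chosen.

\subsection{The construction}

Let $N=kL$. The main vertices of our graph $G$ form four sets,
\begin{align*}
A&=\{a_1,\dots,a_N,p_1,\dots,p_k\}, & X&=\{x_1,\dots,x_N\},\\
B&=\{b_1,\dots,b_N,q_1,\dots,q_k\}, & Y&=\{y_1,\dots,y_N\}.
\end{align*}
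To \emph{link} two main vertices means to join them by a path with new
interior vertices. The path has length four if both ends are in $A\cup Y$ or
both are in $B\cup X$, and length five otherwise.

Divide $\{1,\dots,N\}$ into consecutive intervals in two ways: into $k$
\emph{bins} of length $L$, and into $t$ \emph{items} of lengths
$s_1,\dots,s_t$. The edges of $G$ are as follows.
\begin{itemize}
\item For each $i$ there is an edge $f_i=a_ib_i$, called a \emph{slot}. If $i$
and $i+1$ are in the same bin, we link $b_i$ to $b_{i+1}$ for odd $i$, and
$a_i$ to $a_{i+1}$ for even $i$. For $h=1,\dots,k$ we link $a_{hL}$ to $p_h$,
$p_h$ to $q_h$, and $q_h$ to $a_{hL+1}$, where $a_{N+1}=a_1$. The slots and
these links form one cycle $C$.
\item For each $j$ there is an edge $g_j=x_jy_j$, called a \emph{rung}. If $j$
and $j+1$ are in the same item, we link $x_j$ to $x_{j+1}$ for odd $j$, and
$y_j$ to $y_{j+1}$ for even $j$. The rungs and these links form one path for
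each item.
\item Every vertex of $A$ is adjacent to every vertex of $X$, and every vertex
of $B$ is adjacent to every vertex of $Y$. Among the edges of these two
bicliques, those of the form $x_jp_h$ or $y_jq_h$ are called \emph{spokes}.
\end{itemize}

The graph $G$ can be built in polynomial time. It is bipartite, with $A\cup Y$
in one class and $B\cup X$ in the other. Let $\vec G$ be obtained by directing
every edge from the first of these classes to the second.

The clique-width of $G$ is at most $20$. Indeed, without the bicliques $G$ has
maximum degree two, and so it has a clique-width expression with four labels.
Refine each label to record whether a vertex is in $A$, $B$, $X$, $Y$, or none
of them, and insert the bicliques at the end.

\subsection{From packings to drawings}

\begin{lem}
\label{lem:yes}
If the packing instance has a solution, then $\vec G$ is directed confluent.
\end{lem}

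\begin{proof}
A solution gives a permutation $\pi$ of $\{1,\dots,N\}$ that maps each item,
in increasing order, onto an interval inside one bin. All lengths are even, so
$\pi$ preserves parity.

We draw in an annulus, viewed as a horizontal strip with its ends identified.
(See Figure~\ref{fig:strip}.) Place $N$ disjoint squares in order along the
strip, each as tall as the strip. Let $i=\pi(j)$. If $i$ is odd, put
$a_i,x_j,y_j,b_i$ at the top left, top right, bottom left, and bottom right
corners of square $i$, respectively. If $i$ is even, exchange left and right.
At the center of the square put a junction with arcs coming in from $a_i,y_j$
and going out to $b_i,x_j$. It represents $f_i$, $g_j$, and the two biclique
edges $a_ix_j$ and $y_jb_i$.

In the gap after square $hL$, place $p_h$ on the top boundary and, further to
the right, $q_h$ on the bottom boundary. Draw the three links there as a
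zigzag. Every other link joins facing corners of consecutive squares, and we
draw it along the boundary of the strip. Each link edge is a single arc,
directed as in $\vec G$. No arcs cross.

The vertices of $A\cup X$ now lie on the top boundary. In the region beyond
it, draw a traffic circle as in~\cite{degm}: a directed cycle with one
junction for each of these vertices, in the same cyclic order. Add an arc from
each vertex of $A$ to its junction, and an arc to each vertex of $X$ from its
junction. This represents exactly the edges from $A$ to $X$. A second traffic
circle, beyond the bottom boundary, represents the edges from $Y$ to $B$.

The squares, the link edges, and the two traffic circles meet only at
vertices, so each smooth path stays inside one of them. Hence the network
represents exactly $\vec G$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.3cm,y=1.3cm,
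  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=14pt,
  font=\scriptsize}]
\foreach \s in {0,2,4,6}{
 \draw (\s,1) to[out=-70,in=180] (\s+.5,.5) to[out=0,in=110] (\s+1,0);
 \draw (\s,0) to[out=70,in=180] (\s+.5,.5) to[out=0,in=250] (\s+1,1);}
\draw[dashed] (-.7,.3)--(0,1) (1,1)--(2,1) (1,0)--(2,0) (3,1)--(4,1)
 (3,0)--(4,0) (5,1)--(6,1) (5,0)--(6,0) (7,1)--(8,1)--(8.5,0)--(9.2,.7);
\draw[->] (-.7,1.7)--(9.2,1.7);
\draw[->] (-.7,-.7)--(9.2,-.7);
\foreach \s in {0,3,4,7,8}{\draw (\s,1) to[out=90,in=180] (\s+.4,1.7);}
\foreach \s in {1,2,5,6}{\draw (\s,1) to[out=90,in=0] (\s-.4,1.7);}
\foreach \s in {0,3,4,7}{\draw (\s,0) to[out=-90,in=180] (\s+.4,-.7);}
\foreach \s in {1,2,5,6,8.5}{\draw (\s,0) to[out=-90,in=0] (\s-.4,-.7);}
\foreach \s/\n in {0/a_1,1/x_1,2/x_2,3/a_2,4/a_3,5/x_3,6/x_4,7/a_4,8/p_1}
 {\node[v] at (\s,1) {$\n$};}
\foreach \s/\n in {0/y_1,1/b_1,2/b_2,3/y_2,4/y_3,5/b_3,6/b_4,7/y_4,8.5/q_1}
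 {\node[v] at (\s,0) {$\n$};}
\end{tikzpicture}
\caption{An item of length four in a bin of length four. Links are dashed, and
the two long horizontal lines are parts of the traffic circles.}
\label{fig:strip}
\end{figure}

\subsection{From drawings to packings}

Now suppose that we have an arbitrary confluent or strongly confluent drawing
of $G$. For each edge $e$ fix a \emph{route} $P_e$ between its ends: a smooth
path in the first case, and a smooth walk in the second. Two edges are
\emph{independent} if they have no common end. We say that two independent
edges \emph{meet} if their routes intersect. The routes then have a node in
common, and every common node is a junction.

Part (a) of the next lemma is the observation behind the non-confluent
examples of~\cite{degm}. Part (b) is what limits the capacity of a slot.

\begin{lem}
\label{lem:switch}
\textup{(a)} If $e$ and $f$ meet, then each end of either edge is adjacent to
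an end of the other. In particular, $e$ and $f$ lie on a common $4$-cycle.

\textup{(b)} If $e,f,g$ are pairwise independent and $e$ meets both $f$ and
$g$, then some end of $f$ is adjacent to some end of $g$.
\end{lem}

\begin{proof}
(a) Follow $P_e$ from one of its ends to the first node that lies on $P_f$.
Since $P_f$ uses both sides of this junction, we can continue smoothly along
$P_f$ to one of its ends. If the routes are paths, so is the resulting walk.
This gives the required adjacency, and the argument is symmetric in $e$ and
$f$. A bipartite graph with two vertices on each side and no isolated vertex
has a perfect matching, which gives the $4$-cycle.

(b) If $f$ and $g$ meet, use (a). Otherwise take a shortest subwalk of $P_e$
between a node of $P_f$ and a node of $P_g$. Its interior avoids both of these
routes. Extend it smoothly along $P_f$ at one end and along $P_g$ at the
other. The result joins an end of $f$ to an end of $g$, and it is a path if
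the routes are paths.
\end{proof}

\begin{lem}
\label{lem:meet}
Suppose that two edges meet, and that each is a link edge, a slot, a rung, or
a spoke. Then they are a rung and a slot, or two spokes of the same biclique.
\end{lem}

\begin{proof}
Lemma~\ref{lem:switch}(a) excludes all other pairs. A link edge lies on no
$4$-cycle. No edge of $G$ joins two different slots or two different rungs.
For a spoke $x_jp_h$, the vertex $p_h$ is not adjacent to an end of any slot
or of any spoke of the other biclique, and $x_j$ is not adjacent to an end of
any rung $g_l$ with $l\ne j$. The spokes $y_jq_h$ are handled in the same way.
\end{proof}

We need one fact from topology, a standard form of the non-planarity of
$K_{3,3}$ that goes back to van Kampen and Hanani
(see~\cite{vk,tutte}):
\begin{itemize}
\item[($*$)] For every continuous map of $K_{3,3}$ to the plane, there are two
edges with no common end whose images intersect.
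\end{itemize}

\begin{lem}
\label{lem:no}
If $G$ is confluent or strongly confluent, then the packing instance has a
solution.
\end{lem}

\begin{proof}
We first show that each rung $g_j$ meets a slot. The vertices
$p_1,q_1,p_2,q_2$ occur in this order on $C$. So $C$, the rung $g_j$, and the
spokes $x_jp_1$, $x_jp_2$, $y_jq_1$, $y_jq_2$ form a subdivision of $K_{3,3}$,
with classes $\{x_j,q_1,q_2\}$ and $\{y_j,p_1,p_2\}$. Map each of its edges to
its route. By ($*$), two independent edges of this subgraph meet. Its spokes
from the same biclique share a vertex, so by Lemma~\ref{lem:meet} the two
edges are $g_j$ and a slot. Choose such a slot and call it $f_{\pi(j)}$.

No edge joins two different rungs, so by Lemma~\ref{lem:switch}(b) no slot
meets two rungs. Hence $\pi$ is a permutation of $\{1,\dots,N\}$.

We claim that $\pi$ maps each item into a single bin. Otherwise some item
contains indices $j$ and $j+1$ such that $\pi(j)$ and $\pi(j+1)$ lie in
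different bins, numbered $h$ and $h'$. Let $c$ be a junction common to the
routes of $g_j$ and $f_{\pi(j)}$, and let $c'$ be a junction common to the
routes of $g_{j+1}$ and $f_{\pi(j+1)}$. The routes of the edges of $C$ form a
closed curve that visits
\[
c,\ p_h,\ q_h,\ c',\ p_{h'},\ q_{h'}
\]
in this cyclic order. These six visits cut it into the six sides of a hexagon.
Choose an index $l\notin\{j,j+1\}$, and add three diagonals:
\begin{itemize}
\item from $p_h$ to $p_{h'}$, along the routes of the spokes $p_hx_l$ and
$x_lp_{h'}$;
\item from $q_h$ to $q_{h'}$, along the routes of the spokes $q_hy_l$ and
$y_lq_{h'}$;
\item from $c$ to $c'$, along part of the route of $g_j$, then the routes of
the link between $g_j$ and $g_{j+1}$, and then part of the route of $g_{j+1}$.
\end{itemize}

A hexagon with its three long diagonals is $K_{3,3}$. By ($*$), two of these
nine curves that represent independent edges of $K_{3,3}$ must intersect. Any
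two such curves follow routes of edges in two vertex-disjoint paths of $G$,
and the spokes of each biclique are used by only one curve. So by
Lemma~\ref{lem:meet}, one of the two curves uses a rung and the other uses a
slot. Only the diagonal from $c$ to $c'$ uses a rung. The sides independent of
it are those from $p_h$ to $q_h$ and from $p_{h'}$ to $q_{h'}$, and these use
only link edges. This contradiction proves the claim.

Since $\pi$ is a permutation, the lengths of the items mapped into each bin
add up to $L$.
\end{proof}

\subsection{NP-completeness}

\begin{theorem}
\label{thm:main}
It is NP-complete to decide whether a graph is confluent, whether a graph is
strongly confluent, and whether a digraph is directed confluent. Each problem
remains NP-complete when the underlying graph is bipartite and is obtained by
adding two vertex-disjoint bicliques to a graph of maximum degree two.
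\end{theorem}

\begin{proof}
If the packing instance has a solution, then $\vec G$ is directed confluent by
Lemma~\ref{lem:yes}. If $\vec G$ is directed confluent, then $G$ is both
confluent and strongly confluent, as noted in Section~\ref{sec:def}. Either of
these properties implies that the instance has a solution, by
Lemma~\ref{lem:no}. The four statements are therefore equivalent, and all
three problems are NP-hard on the stated graphs.

By the proof of Theorem~\ref{thm:size}, a confluent or directed confluent
graph with $n$ vertices and $m$ edges has a simple model with $O(n+m^3)$
nodes. We use this model as a certificate. It can be verified in polynomial
time, by one planarity test and $O(n^2)$ perfect matching
computations~\cite{lp}. Recognition of strongly confluent graphs is in NP by
the theorem of Hui et al.~\cite{hpss}.
\end{proof}

\section{Conclusions}

We have shown that confluent graphs have drawings of polynomial size and that
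recognizing them is NP-complete. Our hard instances contain large bicliques,
so we have not determined the complexity of exact recognition for graphs of
bounded arboricity, the setting of the heuristics in~\cite{degm}. We also do
not know whether the cubic bound on the number of junctions can be lowered.

\end{document}
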